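\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{sublemma}{}[theorem]
\numberwithin{equation}{section}

\newcommand{\ba}{\backslash}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}

\title[Matroids with Few Flexible Elements]{Nearly binary matroids with few flexible elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An element $e$ of a matroid $M$ is flexible if neither $M\ba e$ nor $M/e$ is binary. Oxley and Taylor showed that the excluded minors for the matroids with no flexible elements are six small matroids and an infinite family $\cD$. We extend their theorem to the matroids with at most $k$ flexible elements, for every $k$. Only finitely many excluded minors lie outside $\cD$. The largest of these has exactly $\max\{k+5,\,8\lfloor k/4\rfloor\}$ elements, except that it has $k+6$ elements when $k$ is $0$ or $2$.
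\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Tutte, a matroid is binary exactly when it has no $U_{2,4}$-minor. One way to measure how far a matroid $M$ is from being binary is to count its \textit{flexible} elements, those $e$ for which both $M\ba e$ and $M/e$ are non-binary. For $k\geq 0$, let $\cZ_k$ be the class of matroids with at most $k$ flexible elements. This class is closed under minors and duality. Oxley \cite{list} described the members of $\cZ_0$, the $U_{2,4}$-fragile matroids, and Oxley and Taylor \cite{OT} found the excluded minors for $\cZ_0$. Here we treat the excluded minors for $\cZ_k$ for all $k$. Undefined terms are as in \cite{book}.

Let $\cD$ be the family of matroids that arise from a connected binary matroid by relaxing two complementary circuit-hyperplanes. The main theorem of \cite{OT} says that the excluded minors for $\cZ_0$ are $Q_6$, $P_6$, $U_{3,6}$, $R_6$, $U_{2,4}\oplus U_{1,1}$, $U_{2,4}\oplus U_{0,1}$, and the members of $\cD$. We show that no new infinite family appears for any $k$, and we find the exact maximum size of the remaining excluded minors.

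One more matroid is needed. In the whirl $\cW^3$, choose a rim element and the spoke that shares no triangle with it. Replace the first by a parallel pair and the second by a series pair. The result is a self-dual matroid $G_8$ with eight elements.

\begin{theorem}\label{main}
Let $k\geq 0$. A member of $\cD$ is an excluded minor for $\cZ_k$ if and only if it has more than $k$ elements. Every other excluded minor $M$ for $\cZ_k$ satisfies
\[
|E(M)|\leq \max\{k+5,\ 8\lfloor k/4\rfloor\},
\]
with precisely the following exceptions: $Q_6$, $P_6$, $U_{3,6}$, and $R_6$ when $k=0$, and $G_8$ when $k=2$. For every $k$, the bound is attained by an excluded minor outside $\cD$.
\end{theorem}

The only matroids with at most five elements that have a flexible element are $U_{2,4}\oplus U_{1,1}$ and $U_{2,4}\oplus U_{0,1}$. Thus the case $k=0$ is the theorem of Oxley and Taylor, which our proof does not use. The bound comes from the following description of the large excluded minors.

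\begin{theorem}\label{structure}
Let $M$ be an excluded minor for $\cZ_k$ other than $Q_6$, $P_6$, $U_{3,6}$, $R_6$, and $G_8$. Suppose its ground set $E$ has size $n$, where $n\geq k+6$ and $n>3k/2$. Then $n$ is divisible by four, and there is a binary matroid $N$ on $E$ with circuit-hyperplanes $Z$ and $E-Z$, both bases of $M$, such that
\[
n-k\leq |Z\triangle Z'|\leq k
\]
for every other set $Z'$ with $r_M(Z')\neq r_N(Z')$. If there is no such $Z'$, then $M\in\cD$. Otherwise, the least value of $|Z\triangle Z'|$ is divisible by four.
\end{theorem}

No short list of excluded minors exists for large $k$, since the direct sum of $U_{2,4}$ and any binary matroid with $k+1$ elements is one. For each fixed $k$, however, Theorem \ref{main} leaves only a finite check. We carry this out for $k=1$. Let $J_6$ be obtained from $U_{3,5}$ by adding one element in parallel, and let $L_6$ be the parallel connection of $U_{2,4}$ and $U_{2,3}$.

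\begin{corollary}\label{one}
The excluded minors for $\cZ_1$ are $Q_6$, $P_6$, $U_{3,6}$, $R_6$, $J_6$, $J_6^*$, $L_6$, $L_6^*$, the four direct sums of $U_{2,4}$ with a two-element matroid, and the members of $\cD$.
\end{corollary}

The proof compares a non-binary matroid with a binary matroid that shares some of its minors. This device is well established in work on excluded minors for representability; see, for example, \cite{truemper,KS,MWZ}. We borrow the words flexible, essential, and companion from \cite{BCOSW}. Section \ref{prelim} studies non-binary matroids with at least five elements that are not flexible. Section \ref{mainsec} proves Theorem \ref{structure}. Section \ref{sharp} gives the extremal examples and deduces Theorem \ref{main} and Corollary \ref{one}.

\section{Preliminaries}\label{prelim}

A \textit{move at} an element $e$ is either the contraction $e^+$ or the deletion $e^-$ of $e$. We write $H^\alpha$ for the result of applying the move $\alpha$ to a matroid $H$. Let
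\[
X(H)=\{e: H\ba e \text{ is binary}\},\qquad Y(H)=\{e: H/e\text{ is binary}\},
\]
and let $I(H)=X(H)\cup Y(H)$. The set of flexible elements is $F(H)=E(H)-I(H)$. Duality interchanges $X$ and $Y$, and membership of either set persists in minors.

Suppose $H$ is non-binary. Its loops and coloops are flexible. An element of $X(H)\cap Y(H)$ is \textit{essential}; we use this word only for non-binary matroids. An essential element is in no circuit or cocircuit of size at most two.

\begin{lemma}\label{triangle}
If $\{a,b,c\}$ is a triangle of $H$ and $H\ba a$ is binary, then $H/b$ and $H/c$ are binary.
\end{lemma}

\begin{proof}
The matroid $H/b$ is obtained from the binary matroid $H/b\ba a$ by adding $a$ in parallel to $c$. The same argument applies to $H/c$.
\end{proof}

Take $U_{2,4}$ on $\{p_1,p_2,p_3,p_4\}$. For some, possibly none, of the indices $i$, take the $2$-sum at $p_i$ with a connected binary matroid $B_i$ having at least three elements. Then take the direct sum with a possibly empty binary matroid $H_0$. We call the result a \textit{branched line}. Its four \textit{branches} are the sets $A_i$, where $A_i=E(B_i)-p_i$ if $B_i$ is present and $A_i=\{p_i\}$ otherwise. The dual of a branched line is a branched line with the same branches.

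\begin{lemma}\label{branch}
Let $H$ be a branched line.
\begin{enumerate}
\item[(i)] The member of a one-element branch is essential, and the elements of $H_0$ are flexible. If $|A_i|\geq2$, then $X(H)\cap A_i$ and $Y(H)\cap A_i$ consist of the elements that are in series and in parallel, respectively, with $p_i$ in $B_i$; and one of these two sets is empty.
\item[(ii)] Any four elements from distinct branches form the ground set of a $U_{2,4}$-minor.
\item[(iii)] The rank of $Y(H)$ is at most two. The closure of two elements of $Y(H)$ from distinct branches consists of $Y(H)$ and the loops.
\item[(iv)] If a flexible element $h$ is in $E(H_0)$ or in a branch meeting $Y(H)$, then $F(H\ba h)=F(H)-h$. Hence, if every branch meets $I(H)$, there is a move $\alpha$ at each flexible element $h$ with $F(H^\alpha)=F(H)-h$.
\item[(v)] If $H$ is cosimple and $r(H)\geq3$, then $F(H)\neq\emptyset$. If $H$ is also simple, then $|F(H)|\geq5$.
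\end{enumerate}
\end{lemma}

\begin{proof}
Moves within $E(B_i)-p_i$ leave $H$ non-binary exactly when they make $p_i$ neither a loop nor a coloop of the resulting minor of $B_i$. Also, $p_i$ is not in both a series pair and a parallel pair of $B_i$. This gives (i). It also gives (iv), since $p_i$ is not a coloop while it has a parallel element. Parts (ii) and (iii) are standard properties of $2$-sums.

If $H$ is cosimple and $F(H)=\emptyset$, then $E(H)=Y(H)$ by (i), so $r(H)\leq2$. Finally, let $H$ be simple and cosimple of rank at least three. The canonical tree decomposition \cite[Section 8.3]{book} of some component has a leaf, or a sole vertex, with a binary label. This label is neither a circuit nor a cocircuit, so it is $3$-connected with at least six elements. By (i), at least five of them are flexible elements of $H$.
\end{proof}

The next result is due to Oxley \cite{nonbin}. We indicate how it follows from the fact \cite{min3} that a $3$-connected non-binary matroid of rank and corank at least three has $\cW^3$, $Q_6$, $P_6$, or $U_{3,6}$ as a minor.

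\begin{lemma}\label{essential}
A matroid with an essential element is a branched line.
\end{lemma}

\begin{proof}
An essential element belongs to, and is essential in, every non-binary minor. Hence just one component is non-binary, and just one label in its canonical tree decomposition is non-binary. None of $U_{2,5}$, $U_{3,5}$, and the four matroids above has an essential element. So this label is $U_{2,4}$.
\end{proof}

A \textit{rigid pair} for $H$ consists of the deletions of two elements forming a coindependent set, or of the contractions of two elements forming an independent set. Matroids $N$ and $H$ on the same set \textit{agree on} a move $\alpha$ if $N^\alpha=H^\alpha$.

\begin{lemma}\label{rigid}
Let $\{\alpha,\beta\}$ be a rigid pair for $H$ such that $H^\alpha$ and $H^\beta$ are binary. Exactly one binary matroid agrees with $H$ on $\alpha$ and $\beta$, and it has rank $r(H)$. In particular, two binary matroids are equal if they agree on a pair that is rigid for one of them.
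\end{lemma}

\begin{proof}
By duality, assume that the moves delete $x$ and $x'$. Take a basis $B$ of $H$ avoiding $x$ and $x'$. A binary matroid agrees with $H$ on both moves if and only if it has $B$ as a basis, with the same fundamental circuits as $H$. There is exactly one such binary matroid.
\end{proof}

A \textit{companion} of a non-binary matroid $H$ is a binary matroid, with the same ground set and rank, that agrees with $H$ on every move $\alpha$ for which $H^\alpha$ is binary.

\begin{lemma}\label{exists}
A non-binary matroid $H$ has a companion if $r(Y(H))\geq3$. It also has one if $r(Y(H))\geq2$, $r^*(X(H))\geq2$, and no element is essential.
\end{lemma}

\begin{proof}
In both cases $X(H)$ and $Y(H)$ are disjoint; in the first this follows from Lemmas \ref{essential} and \ref{branch}(iii). Take an independent pair $\{y_1,y_2\}$ in $Y(H)$, and let $N$ be the binary matroid that agrees with $H$ on $y_1^+$ and $y_2^+$. For $x\in X(H)$, this pair is rigid for $H\ba x$, so $N\ba x=H\ba x$.

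In the second case, a coindependent pair in $X(H)$ now shows that $N/y=H/y$ for all $y\in Y(H)$. In the first case, choose an independent subset $\{y_1,y_2,y_3\}$ of $Y(H)$. Lemma \ref{rigid} gives $N/y_3=H/y_3$. For every other $y\in Y(H)$, two of $y_1,y_2,y_3$ are independent in $H/y$, so $N/y=H/y$.
\end{proof}

\begin{lemma}\label{three}
If $H$ has a companion, then no $U_{2,4}$-minor of $H$ uses three elements of $X(H)$ or three elements of $Y(H)$. Thus, if a minor of $H$ is a branched line, each of $X(H)$ and $Y(H)$ meets at most two of its branches.
\end{lemma}

\begin{proof}
Suppose a $U_{2,4}$-minor uses three elements of $Y(H)$. In the corresponding minor of the companion, contracting any of these three elements gives $U_{1,3}$. That minor is therefore $U_{2,4}$, a contradiction. Duality and Lemma \ref{branch}(ii) give the rest.
\end{proof}

Let $H$ be non-binary. An element $z$ of $I(H)$ is \textit{removable} if it is essential neither in $H$ nor in any $H^\alpha$ with $\alpha$ a move at an element of $F(H)$. The first condition follows from the second when $F(H)\neq\emptyset$. If $z$ is removable, then the move $\beta$ at $z$ that leaves $H$ non-binary satisfies $F(H^\beta)=F(H)$.

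The members of a series pair in $X(H)$, or of a parallel pair in $Y(H)$, are removable. We call the non-binary matroid $H$ \textit{reduced} if it has no such pair.

\begin{lemma}\label{reduced}
Let $H$ be reduced with $|I(H)|\geq5$. Then $H$ has no essential element. If $H$ has no companion, then $H|I(H)$ or $H^*|I(H)$ is a rank-two uniform matroid, and every element of $I(H)$ is removable.
\end{lemma}

\begin{proof}
In a reduced branched line, each branch has at most one element that is not flexible. So $H$ is not a branched line and has no essential element.

By duality, assume $|Y(H)|\geq3$. If there is no companion, Lemma \ref{exists} gives $r(Y(H))=2$ and $|X(H)|\leq1$. Then $H|Y(H)\cong U_{2,m}$ with $m\geq4$. Hence $X(H)=\emptyset$ and $m\geq5$. After a move at a flexible element, this restriction is $U_{2,m}$ or $U_{1,m}$, so none of its elements is essential.
\end{proof}

\begin{lemma}\label{bad}
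Let $H$ be reduced, with a companion and with $|I(H)|\geq5$. Suppose that $g\in F(H)$ and that an element $z$ of $I(H)$ is essential in $H/g$. Then
\begin{enumerate}
\item[(i)] $|X(H)|\leq2$ and $|Y(H)|\in\{3,4\}$, with $|Y(H)|=3$ if $z\in Y(H)$;
\item[(ii)] $Y(H)$ spans a plane that contains $g$ and $z$; and
\item[(iii)] $g$ is in a triangle with two removable elements of $Y(H)-z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma \ref{three} to the branched line $H/g$. Contraction creates no series pairs, so each branch has at most one element of $X(H)$. Thus $|X(H)|\leq2$ and $|Y(H)|\geq3$. Three elements of $Y(H)$ in one branch would form a $U_{2,4}$-restriction of $H$ with $g$, contrary to Lemma \ref{three}. Hence $Y(H)$ meets exactly two branches, each in at most two elements. As $\{z\}$ is a branch, (i) holds. Some branch contains two elements $y,y'$ of $Y(H)-z$, so $\{g,y,y'\}$ is a triangle. Now (ii) follows from Lemma \ref{branch}(iii).

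Suppose $y$ is not removable. By Lemma \ref{reduced} and the dual of (i), it is essential in $H/h$ for some $h\in F(H)$. By (i), $|Y(H)|=3$, so $|X(H)|=2$. As $y$ and $y'$ are not parallel in $H/h$, the set $\{g,y,y'\}$ is a triangle of $H/h$. By Lemma \ref{branch}, its elements are members of $Y(H/h)$ in three distinct branches. Both elements of $X(H)$ must lie in the fourth branch. They are then in series, a contradiction.
\end{proof}

\begin{corollary}\label{removable}
A non-binary matroid $H$ with $|I(H)|\geq5$ has a removable element.
\end{corollary}

\section{Main Result}\label{mainsec}

Throughout this section, $M$ is an excluded minor for $\cZ_k$ whose ground set $E$ has size $n\geq k+6$. By minimality, $M$ has no removable element. Thus, using Corollary \ref{removable},
\begin{equation}\label{key}
|I(M)|\leq4,\qquad\text{and}\qquad |I(M^\alpha)|\geq n-1-k\geq5\ \text{ for every move }\alpha.
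\end{equation}
These hypotheses are self-dual. We first eliminate the small circuits and cocircuits of $M$. This will provide a companion for each $M^\alpha$, and we then glue these companions together.

\begin{lemma}\label{simple}
Either $M$ is simple and cosimple, or $M\cong G_8$.
\end{lemma}

\begin{proof}
A loop or coloop $e$ would give $I(M\ba e)=I(M)$, contrary to \eqref{key}. By duality, assume that $\{a,b\}$ is a circuit. Let $H=M\ba a$ and $K=H/b$. Moves at elements other than $a$ and $b$ make $M$ binary if and only if they make $H$ binary. By \eqref{key}, it follows that $|I(M)|=4$, that $a,b\in F(M)$, and that $I(H)=I(M)\cup b$. Since $M/b$ is $K$ with a loop added, $K$ is non-binary and $|I(K)|\geq5$. Thus $b\in X(H)$, and $b$ is not removable in $H$.

A series pair in $X(H)-b$ or a parallel pair in $Y(H)$ would give a removable element of $M$. So $H$ is reduced. By Lemma \ref{reduced}, it has a companion, and $b$ is essential in $H/g$ or $H\ba g$ for some $g\in F(H)$. Lemma \ref{bad}(iii) or its dual gives two elements $u,v$ of $I(M)$ that are removable in $H$. As they are not removable in $M$, both are essential in $K$.

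If $b$ is essential in $H/g$, then $u,v\in Y(H)$ and $|Y(H)|\geq3$. So $Y(H)$ meets three branches of $K$, contrary to Lemma \ref{three}. Therefore $b$ is essential in $H\ba g$ but not in $H/g$. By the dual of Lemma \ref{bad}, $\{g,u,v\}$ is a triad of $H$, while $X(H)=\{b,u,v\}$ and $Y(H)=\{y,y'\}$, say.

By Lemma \ref{branch} and its dual, the branches of $K$ are $\{u\}$, $\{v\}$, $A$, and $A'$, where $g\in A\cap X(K)$ and $y,y'\in A'$. Thus $\{b,y,y'\}$ is a triangle of $H$. A third element of $A'\cap I(K)$ would be on the line through this triangle and parallel to none of its members. This is impossible as $H\ba u$ is binary. Hence $I(K)-I(M)$ is contained in the series class of $g$. Since $K/g$ is non-binary, $|A|\geq2$, and $K/g$ is a branched line with the branch $A-g$ in place of $A$.

\begin{sublemma}\label{ground}
$E(K)=\{u,v,y,y'\}\cup A$.
\end{sublemma}

Any other element $h$ is flexible in both $K$ and $K/g$, and $F(K\ba h)=F(K)-h$ by Lemma \ref{branch}(iv). In the branched line $H\ba g$, one branch is $\{b\}$, a second contains the series pair $\{u,v\}$, and the other two contain $y$ and $y'$. So, if $H\ba g\ba h$ were binary, $h$ would be in series with $u$ in $H\ba g$. Then $h\in\cl^*_K(\{g,u\})$, and the dual of Lemma \ref{branch}(iii) gives the contradiction $h\in X(K)$. Thus $g$ is flexible in $H\ba h$, and so, by symmetry, is every element of $I(K)-I(M)$. Also $a$ and $b$ are flexible in $M\ba h$. Hence $I(M\ba h)=I(M)$, contrary to \eqref{key}. This proves \ref{ground}.

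Now $\{u,v,y,y'\}$ is a component of $K\ba g$. Contracting $b$ from $H\ba g$ leaves its other three branches in a single component. So the branches of $H\ba g$ are $\{b\}$, $\{u,v\}$, $\{y\}$, and $\{y'\}$, and its binary summand has ground set $A-g$. Suppose $|A|\geq3$ and take $h\in A-g$. As $h$ is not essential in $K/g$, some move $\alpha$ at $h$ leaves $K/g$ non-binary. Then $a$, $b$, and all the elements of $A-h$ are flexible in $M^\alpha$, contrary to \eqref{key}. Therefore $A$ is a series pair $\{g,g'\}$.

Let $H'=H/g'$. Then $H'\ba g$ is $U_{2,4}$ with one element replaced by the series pair $\{u,v\}$, and $H'/b$ is $U_{2,4}$ with one element replaced by the parallel pair $\{y,y'\}$. So $H'$ is simple of rank three. As $H'/y$ is binary, $g$ is on one of the lines $yu$ and $yv$, and the same holds for $y'$. After relabeling, the triangles of $H'$ are $\{b,y,y'\}$, $\{g,y,u\}$, and $\{g,y',v\}$. Thus $H'\cong\cW^3$ and $M\cong G_8$.
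\end{proof}

For the rest of the section, assume that $M$ is none of $Q_6$, $P_6$, $U_{3,6}$, $R_6$, and $G_8$.

\begin{lemma}\label{planes}
Every line of $M$ has at most three elements. Any six coplanar elements form $M(K_4)$ or $\cW^3$, and any larger plane is $F_7$ or $F_7^-$. Moreover, $r(M)\geq4$.
\end{lemma}

\begin{proof}
Every element outside a non-binary flat is flexible. Let $L$ be a line with $|L|\geq4$. If $|L|\leq5$, some single-element deletion has a line with exactly four elements. If $|L|\geq6$, then $I(M\ba e)\subseteq I(M)$ for $e\in L$. Both contradict \eqref{key}.

Any six coplanar elements now form $M(K_4)$, $\cW^3$, $Q_6$, $P_6$, $U_{3,6}$, or $R_6$. Suppose $M|S$ is one of the last four, so $|I(M|S)|\leq2$. Take $h\in E-S$. An element of $I(M\ba h)-S$ must lie in $\cl(S)-h$ and have a binary contraction in $M\ba h$. Three lines through it then cover $\cl(S)-h$, which therefore has at most seven elements. Thus $|I(M\ba h)|\leq3$, a contradiction.

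Hence any six coplanar elements contain at least three triangles. By counting, seven coplanar elements contain at least six triangles, so they form $F_7$ or $F_7^-$. Eight would contain at least nine triangles, although each of the eight is in at most three. Finally, none of $M(K_4)$, $\cW^3$, $F_7$, and $F_7^-$ has a flexible element, so $r(M)\geq4$.
\end{proof}

\begin{lemma}\label{nobranch}
Every element of $M$ is flexible, and no $M^\alpha$ is a branched line. In particular, no $M^\alpha$ has an essential element.
\end{lemma}

\begin{proof}
Suppose $K=M/e$ is a branched line, and let $S=I(K)\cup e$. The matroid $K$ is cosimple, and its parallel classes have size at most two. So each branch contains at most two elements of $I(K)$. When it contains two, we call them a \textit{couple}; they are in $Y(K)$ and form a triangle with $e$. There is at least one couple by \eqref{key}, and there are at most three by Lemma \ref{planes}. If $y$ is in a couple, then $F(K\ba y)=F(K)$, so
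\begin{equation}\label{inS}
I(M\ba y)\subseteq S-y.
\end{equation}

\begin{sublemma}\label{onecouple}
If $\{y,y'\}$ is the only couple, then $M\ba y,e$ and $M\ba y',e$ are binary, as are $M/y$ and $M/y'$.
\end{sublemma}

Here $|S|=6$, every branch meets $I(K)$, and equality holds in \eqref{inS}. As $M\ba y/e$ is non-binary, $M\ba y,e$ is binary. So is $M\ba y',e$.

Suppose $M/y$ is non-binary. Then $e$ is essential in $M/y\ba y'$. Since $y'$ is parallel to $e$ in $M/y$, the latter is a branched line. By Lemma \ref{branch}(v), it has a flexible element $h$. Then $h\in F(M\ba y')=F(K)$. Choose a move $\alpha$ at $h$ with $F(K^\alpha)=F(K)-h$. Both $M^\alpha/e$ and $M^\alpha/y$ are non-binary, so $e$ and $y$ are flexible in $M^\alpha$ by Lemma \ref{triangle}. Thus $I(M^\alpha)\subseteq S-\{e,y\}$, contrary to \eqref{key}. By symmetry, \ref{onecouple} holds.

\begin{sublemma}\label{onlyone}
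There is only one couple.
\end{sublemma}

Suppose not, and let $U$ be the union of the couples. Call $u\in U$ \textit{live} if $M/u$ is non-binary. Assume first that no element is live. Then $I(M)=Y(M)=U$, this set is a four-element circuit, and $M$ has a companion. If a move at a flexible element made $u\in U$ essential, then Lemma \ref{three} would put all of $U-u$ in one parallel class. This is impossible as $r(U-u)=3$. So $u$ is removable, a contradiction.

Let $u$ be live, let $\{u,u'\}$ be its couple, and let $\{v,v'\}$ be another couple. Suppose both $M/u\ba v$ and $M/u\ba v'$ are binary. By Lemma \ref{triangle}, $v$ and $v'$ are essential in $M/u$. Thus $M/u$ is a branched line with $\{e,u'\}$ as a couple. As $M/e$ is non-binary, \ref{onecouple}, applied to $M/u$, shows that it has a second couple. The plane of $M$ through $u$, $v$, and $v'$ then has seven elements. In it, $uv$ and $uv'$ are two-point lines while $vv'$ is not. This does not occur in $F_7$ or $F_7^-$.

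We may therefore assume that $M/u\ba v$ is non-binary. By Lemma \ref{triangle}, $e$ and $u$ are flexible in $M\ba v$. By \eqref{key} and \eqref{inS}, $|S|\geq8$. Hence there is a third couple $\{w,w'\}$, while $|S|=8$ and $I(M\ba v)=S-\{v,e,u\}$. Deleting any one of $u'$, $w$, and $w'$ leaves $K\ba v$ non-binary. So these three independent elements are in $Y(M\ba v)$, and $M\ba v$ has a companion. By Lemma \ref{three}, $v'\notin Y(M\ba v)$, so $v'$ is live.

Thus, for each live $u$, each of the two other couples has a member $v$ whose partner is live and for which $F(M\ba v)\cap U=\{u\}$. If there are $j$ live elements, this produces $2j$ distinct live elements. As $j\geq1$, this contradiction proves \ref{onlyone}.

Let $\{y,y'\}$ be the couple, and suppose $M\ba e$ is non-binary. By \ref{onecouple}, $y$ and $y'$ are essential in $M\ba e$, so it is a branched line. Its dual has a couple, which avoids $y$ and $y'$ and forms a triad of $M$ with $e$. This triad meets the triangle $\{e,y,y'\}$ in one element, which is impossible. Hence $e\in I(M)$.

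By duality, $M^\alpha$ can be a branched line only when $\alpha$ is a move at an element of $I(M)$. Lemma \ref{essential} now shows that every element of $I(M)$ is removable. Thus $I(M)=\emptyset$, and the lemma follows.
\end{proof}

\begin{lemma}\label{clean}
If $e$ is in no triangle, then $M/e$ is simple and cosimple, neither it nor its dual has a $U_{2,4}$-restriction, and it has a companion. The same holds for $M\ba e$ if $e$ is in no triad.
\end{lemma}

\begin{proof}
Clearly $M/e$ is simple and cosimple, and $M^*\ba e$ has no $U_{2,4}$-restriction. Five collinear elements of $M/e$ would, with $e$, form $M(K_4)$ or $\cW^3$, putting $e$ in a triangle. A line of $M/e$ with exactly four elements would contain $I(M/e)$, contrary to \eqref{key}. Lemma \ref{reduced} and duality finish the proof.
\end{proof}

From now on, assume also that $n>3k/2$.

\begin{lemma}\label{notriangle}
The matroid $M$ has no triangles and no triads.
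\end{lemma}

\begin{proof}
By duality, suppose $T=\{a,b,c\}$ is a triangle. For $t\in T$, let $I_t=I(M\ba t)-T$, so $|I_t|\geq3$. By Lemma \ref{planes} and its dual, a triangle or triad survives any move at an element outside it.

The sets $I_a,I_b,I_c$ are disjoint. To see this, let $\alpha$ and $\beta$ be moves at $u\notin T$ such that $M^\alpha\ba a$ and $M^\beta\ba b$ are binary. By Lemma \ref{triangle}, $b$ is essential in $M^\alpha$ if $\alpha=\beta$, and $u$ is essential in $M/c$ otherwise. Both contradict Lemma \ref{nobranch}.

No triad meets $T$. Otherwise, some triad $T^*$ contains $b$ and $c$, say. Take a move $\alpha$ at an element of $I_a-T^*$ with $M^\alpha\ba a$ binary. Lemma \ref{triangle} and its dual show that $c$ is essential in $M^\alpha$, a contradiction.

If no $I(M\ba t)$ meets $T$, then $3(n-1-k)\leq n-3$, contrary to $n>3k/2$. So we may assume $b\in I(H)$, where $H=M\ba a$. As $M/b$ is non-binary, so is $H/b$. Thus $b\in X(H)-Y(H)$. For each $u\in I_c$, take a move $\alpha_u$ at $u$ that makes $M\ba c$ binary. Then $u\in F(H)$ and, by Lemma \ref{triangle}, $b$ is essential in $H^{\alpha_u}$. By Lemma \ref{clean}, we may apply Lemma \ref{bad} and its dual to $H$.

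If $|X(H)|\geq3$, every $\alpha_u$ is a deletion, $|X(H)|=3$, and each $u\in I_c$ forms a triad of $H$ with $X(H)-b$. Then $H^*$ has a $U_{2,4}$-restriction, a contradiction. So $|X(H)|\leq2$, every $\alpha_u$ is a contraction, and the disjoint sets $Y(H)$, $I_c$, and $\{b\}$ lie in a plane. By Lemma \ref{planes}, they fill this plane, $|Y(H)|=3$, and $b$ is in at least two of its triangles. One of these contains some $u\in I_c$. Then the essential element $b$ of $H/u$ is in a parallel pair, a contradiction.
\end{proof}

Each $M^\alpha$ is now simple and cosimple, and has a companion $N_\alpha$.

\begin{lemma}\label{compatible}
For distinct elements $e$ and $f$, we have $N_{e^+}\ba f=N_{f^-}/e$.
\end{lemma}

\begin{proof}
Call these matroids $N_1$ and $N_2$, and suppose they differ. Then $K=M/e\ba f$ is non-binary, since otherwise both equal $K$. Moreover, $K$ is simple and cosimple, and neither $K$ nor $K^*$ has a $U_{2,4}$-restriction. Let
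\begin{align*}
X_1&=X(M/e)-f, & Y_1&=Y(M/e)-f,\\
X_2&=X(M\ba f)-e, & Y_2&=Y(M\ba f)-e.
\end{align*}
For each $i$, the sets $X_i$ and $Y_i$ are disjoint and have at least four elements between them. Also $N_i$ agrees with $K$ on the deletions from $X_i$ and the contractions from $Y_i$. These moves include a rigid pair, so a companion of $K$ would equal both $N_1$ and $N_2$. By Lemma \ref{reduced}, it follows that $|I(K)|=4$. Hence $I(K)=X_1\cup Y_1=X_2\cup Y_2$, and
\[
Y(M/e)=Y_1\cup f,\quad X(M\ba f)=X_2\cup e,\quad F(M/e)=F(M\ba f)=F(K).
\]

By Lemma \ref{rigid}, $|X_1\cap X_2|\leq1$ and $|Y_1\cap Y_2|\leq1$. So there are two elements $v_1,v_2$ in $(X_1\cap Y_2)\cup(Y_1\cap X_2)$. They are essential in $K$. Thus $K$ is a branched line with one element of $I(K)$ in each branch. Lemma \ref{three} gives $|X_i|=|Y_i|=2$, and Lemma \ref{branch}(v) gives $|F(K)|\geq5$.

Suppose that a move at $h\in F(K)$, applied to $M/e$, makes an element of $I(M/e)$ essential. By Lemma \ref{bad} and its dual, the move is a contraction, and $h$ is in a triangle of $M/e$ with two elements of $Y_1\cup f$. By Lemma \ref{branch}(iii), one of these is $f$. Lines of $M/e$ have at most three elements, so there are at most two such $h$. Dually, at most two elements of $F(K)$ have the corresponding property for $M\ba f$.

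Choose $h\in F(K)$ of neither kind, and a move $\alpha$ at $h$ with $F(K^\alpha)=F(K)-h$. Each $v_j$ is essential in neither $M^\alpha/e$ nor $M^\alpha\ba f$. So it can be contracted from one of these and deleted from the other with non-binary results. Thus $v_1$ and $v_2$ are flexible in $M^\alpha$. Hence $|I(M^\alpha)|\leq4$, contrary to \eqref{key}.
\end{proof}

A \textit{defect} of two matroids on the same ground set is a set on which their rank functions differ. A set \textit{conforms} to $e^+$ if it contains $e$, and to $e^-$ if it does not.

\begin{lemma}\label{global}
There is a binary matroid $N$ on $E$ of rank $r(M)$ such that, for moves $\alpha$ and $\beta$ at distinct elements, $M^{\alpha\beta}$ is non-binary if and only if some defect of $M$ and $N$ conforms to both moves.
\end{lemma}

\begin{proof}
Recall that $M$ has rank and corank at least four. Choose $a\in E$, and an element $b$ of $N_{a^-}$ that is not a coloop. For every other $c$, Lemma \ref{compatible} gives
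\[
N_{a^-}\ba b/c=N_{c^+}\ba a,b=N_{b^-}\ba a/c.
\]
So $N_{a^-}\ba b=N_{b^-}\ba a$ by Lemma \ref{rigid}. Using the fundamental circuits of a basis of this matroid, we obtain a binary matroid $N$ of rank $r(M)$ in which $\{a,b\}$ is coindependent, with $N\ba a=N_{a^-}$ and $N\ba b=N_{b^-}$.

We use Lemmas \ref{compatible} and \ref{rigid} three more times. For $c\notin\{a,b\}$, the matroids $N/c$ and $N_{c^+}$ agree on $a^-$ and $b^-$, so they are equal. For any $d$, the matroids $N\ba d$ and $N_{d^-}$ then agree on all contractions from $E-\{a,b,d\}$, so they are equal. Finally, $N/d$ and $N_{d^+}$ agree on all deletions, so they are equal. Thus $N^\alpha=N_\alpha$ for all $\alpha$. Hence $M^{\alpha\beta}$ is binary if and only if it equals $N^{\alpha\beta}$.

By \eqref{key}, a loop of $N$ would be a loop of some binary $M^{\alpha\beta}$. As $M$ has no circuit of size at most three, $N$ is loopless. Now $M^{\alpha\beta}=N^{\alpha\beta}$ if and only if $r_M-r_N$ is constant on the sets conforming to $\alpha$ and $\beta$. These sets include $E$ or a set of size at most one, so the constant must be zero.
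\end{proof}

The last lemma is the source of the divisibility conditions.

\begin{lemma}\label{parity}
Let $M'$ and $N'$ be matroids of equal rank on a set $E'$, where $|E'|\geq6$ and $N'$ is binary. Suppose that $Z$ and $E'-Z$ are defects, and that no other defect differs from either in at most two elements. Then both sets are circuit-hyperplanes of $N'$ and bases of $M'$, and $|E'|$ is divisible by four.
\end{lemma}

\begin{proof}
Name the two matroids $M_1$ and $M_2$ so that $r_1(Z)<r_2(Z)$. For $x\in Z$, we have $r_2(Z-x)=r_1(Z-x)<r_2(Z)$. So $Z$ is independent in $M_2$ and is a circuit of $M_1$. For $y\notin Z$, we have $r_2(Z\cup y)=r_1(Z\cup y)\leq|Z|$. So $Z$ is a basis of $M_2$ and a hyperplane of $M_1$. Each $(Z-x)\cup y$ is a basis of $M_1$, and hence of $M_2$. Thus each $Z\cup y$ is a circuit of $M_2$.

The same reasoning shows that $E'-Z$ is a basis or a circuit-hyperplane of $N'$. Hence $|E'-Z|=|Z|\geq3$, and any two elements $y,y'$ of $E'-Z$ are independent in $N'$. So $Z\cup y$ and $Z\cup y'$ are not both circuits of the binary matroid $N'$. Therefore $M_1=N'$. By symmetry, $E'-Z$ is also a circuit-hyperplane of $N'$ and a basis of $M'$. Now $Z$ is both a circuit and a cocircuit of $N'$, so $|Z|$ is even.
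\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}]
Take $N$ as in Lemma \ref{global}. Let $\Delta$ be the family of defects of $M$ and $N$, and let $\Delta^\alpha$ consist of those that conform to $\alpha$. Each $\Delta^\alpha$ is non-empty, as $M^\alpha$ is non-binary. So each is a proper subfamily of $\Delta$. Moreover, $F(M^\alpha)$ consists of the elements that lie in some but not all members of $\Delta^\alpha$. In particular,
\begin{equation}\label{close}
\text{two defects that are not complementary differ in at most $k$ elements.}
\end{equation}

Suppose no two defects are complementary. Choose $\Delta^\alpha$ maximal under inclusion, and let $P=E-F(M^\alpha)$. Then $|P|\geq n-k$, and the members of $\Delta^\alpha$ all meet $P$ in the same set. By maximality, a defect that agrees with them at even one element of $P$ belongs to $\Delta^\alpha$. Thus any two defects either agree on all of $P$ or differ on all of $P$.

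Take $Z_0\in\Delta^\alpha$ and $Z_1\in\Delta-\Delta^\alpha$. As they are not complementary, they lie in a common maximal family $\Delta^\beta$. The set $P'=E-F(M^\beta)$ has at least $n-k$ elements and is disjoint from $P$. A defect $Z_2$ outside $\Delta^\beta$ differs from both $Z_0$ and $Z_1$ on all of $P'$. It also differs from one of them on all of $P$. By \eqref{close}, $2(n-k)\leq k$, contrary to $n>3k/2$.

Hence there are complementary defects $Z$ and $E-Z$. By \eqref{close}, every other defect $Z'$ satisfies $n-k\leq|Z\triangle Z'|\leq k$. As $n-k\geq6$, Lemma \ref{parity} applies. So $n$ is divisible by four, and $Z$ and $E-Z$ are circuit-hyperplanes of $N$ and bases of $M$. The matroid $N$ is connected, since these two circuits cover $E$ and $2(r(N)-1)>r(N)$. Thus $M\in\cD$ if there is no other defect.

Otherwise, choose a defect $Z'\neq Z$ to minimize $|Z\triangle Z'|$. Proper subsets of $Z$ are independent in both matroids, and proper supersets span both. So neither of $Z$ and $Z'$ contains the other, and neither $Z\cap Z'$ nor $Z\cup Z'$ is a defect. Restrict $M$ and $N$ to $Z\cup Z'$ and contract $Z\cap Z'$. The two resulting matroids have equal rank. By the choice of $Z'$, their only defects are the complementary sets $Z-Z'$ and $Z'-Z$. Lemma \ref{parity} shows that $|Z\triangle Z'|$ is divisible by four.
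\end{proof}

\section{The Sharpness of the Bound}\label{sharp}

We now drop the standing assumptions on $M$. The large examples come from the following observation. When just two sets are relaxed, it recovers the fact from \cite{OT} that the members of $\cD$ are excluded minors for $\cZ_0$.

\begin{lemma}\label{relax}
Let $M$ be obtained from a binary matroid by relaxing each member of a family $\Delta$ of circuit-hyperplanes. Let $M'$ result from applying $j$ moves at distinct elements to $M$. If no member of $\Delta$ conforms to all of these moves, then $M'$ is binary. If some $B\in\Delta$ conforms to all of them and $r_M(E(M)-B)\geq j+2$, then $M'$ is non-binary.
\end{lemma}

\begin{proof}
The first statement holds because a relaxation changes the rank of only the relaxed set. For the second, $E(M')-B$ contains a pair $\{y,y'\}$ that is independent in $M'$. This pair is the symmetric difference of the circuits $(B\cap E(M'))\cup y$ and $(B\cap E(M'))\cup y'$ of $M'$.
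\end{proof}

\begin{lemma}\label{spike}
Let $m=\lfloor k/4\rfloor\geq2$. Then $\cZ_k$ has an excluded minor with $8m$ elements that is not in $\cD$.
\end{lemma}

\begin{proof}
Let $r=4m$, let $a_1,\ldots,a_r$ be the standard basis of $GF(2)^r$, and let $b_i$ be the sum of $a_i$ and the all-ones vector. These $2r$ vectors represent the tipless binary spike. For a subset $S$ of $\{1,\ldots,r\}$ of odd size, let
\[
Z_S=\{b_i:i\in S\}\cup\{a_i:i\notin S\}.
\]
This set sums to zero, and no non-empty proper subset of it does. It is also the set of elements on which the functional $\sum_{i\in S}x_i$ vanishes. So $Z_S$ is a circuit-hyperplane. As $r$ is even, so is its complement.

Let $Z=Z_{\{1\}}$ and $Z'=Z_{\{1,\ldots,2m+1\}}$. Obtain $M$ by relaxing $Z$, its complement, and $Z'$. By Lemma \ref{relax}, all $8m$ elements of $M$ are flexible, and $8m>k$. The relaxed sets that conform to a given move $\alpha$ are one of $Z$ and its complement, and possibly $Z'$. Since $Z'$ differs from each of the other two sets in $4m$ elements, Lemma \ref{relax} shows that $|F(M^\alpha)|$ is $0$ or $4m$. Thus $M$ is an excluded minor. The value $4m$ occurs, whereas Lemma \ref{relax} puts every proper minor of a member of $\cD$ in $\cZ_0$. So $M\notin\cD$.
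\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A connected binary matroid with complementary circuit-hyperplanes has even rank greater than two. So, by Lemma \ref{relax}, all elements of a member of $\cD$ are flexible, and all its proper minors are in $\cZ_0$. This proves the first assertion.

Let $m=\lfloor k/4\rfloor$. Suppose $M$ is an excluded minor outside $\cD$ with $n>\max\{k+5,8m\}$ elements, and that $M$ is none of the five exceptional matroids. If $k\leq11$, then $2n\geq2k+12>3k$. If $k\geq12$, then $2n\geq16m+2>12m+9\geq3k$. Thus Theorem \ref{structure} applies. It gives a multiple of four between $n-k$ and $k$, so $n\leq k+4m\leq8m+3$. As $n$ is divisible by four, $n\leq8m$, a contradiction.

Each of $Q_6$, $P_6$, $U_{3,6}$, and $R_6$ has flexible elements and has all its proper minors in $\cZ_0$. These matroids exceed the bound only when $k=0$. The flexible elements of $G_8$ are those of its parallel pair $\{a,b\}$ and its series pair $\{g,g'\}$. Let $y$ be one of the two remaining spokes. Then $G_8/y$ is binary, while
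\[
F(G_8\ba a)=\{g,g'\},\qquad F(G_8/a)=\{b\},\qquad F(G_8\ba y)=\{a,b\}.
\]
Up to symmetry and duality, these are all the moves. So $G_8$ is an excluded minor exactly when $k\in\{2,3\}$, and it exceeds the bound only when $k=2$.

Finally, let $B$ be a binary matroid with $k+1$ elements. The flexible elements of $U_{2,4}\oplus B$ are those of $B$. Every move either removes one of them or produces a binary matroid. So $U_{2,4}\oplus B$ is an excluded minor with $k+5$ elements, and it is not in $\cD$. Together with Lemma \ref{spike}, this shows that the bound is always attained.
\end{proof}

\begin{proof}[Proof of Corollary \ref{one}]
All matroids with at most five elements are in $\cZ_1$. By Theorem \ref{main}, the excluded minors outside $\cD$ are therefore the six-element matroids with at least two flexible elements. The disconnected ones are the four direct sums listed. A connected one has rank three. If it is $3$-connected, it is $Q_6$, $P_6$, or $U_{3,6}$, since $\cW^3\in\cZ_0$. Otherwise, it is $R_6$, $J_6$, $J_6^*$, or a branched line. The first three have six, two, and two flexible elements. By Lemma \ref{branch}(i), the only connected six-element branched lines with a flexible element are $L_6$ and $L_6^*$, and each has two.
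\end{proof}

\end{document}
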